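\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.4em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Recognizing Split Graphs by Walk Counts Requires Linear Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li proved that the class of split graphs is generalized spectrally closed, but that no finite linear combination of patterned closed-walk counts certifies this. We allow arbitrary functions of these counts and show that the walk length needed to recognize split graphs of order \(n\) is \(\Theta(n)\). A linear lower bound holds for every hereditary class containing the split graphs, other than the class of all graphs, even when the adjacency spectrum is also given. In contrast, walks of bounded length force a graph to be within \(\varepsilon n^2\) edge changes of a split graph.
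\end{abstract}

\noindent\textbf{Keywords:} split graph; generalized spectrum; patterned closed walk; splittance; graphon.

\noindent\textbf{Mathematics Subject Classification (2020):} 05C50; 05C75.

\section{Introduction}

Graphs are finite and simple. We use \(A(G)\) for the adjacency matrix of \(G\) and \(\overline G\) for its complement. The symbols \(I\), \(J\) and \(\one\) stand for an identity matrix, an all-ones matrix and an all-ones vector. The \emph{splittance} \(s(G)\) is the minimum, over \(K\subseteq V(G)\), of the number of nonedges inside \(K\) plus the number of edges inside \(V(G)\setminus K\); see \cite{HammerSimeone}. The graph is \emph{split} when \(s(G)=0\). Two graphs are \emph{generalized cospectral} when they are cospectral and have cospectral complements.

Following Wang and Tang \cite{WangTang}, set \(M_1(G):=A(G)\) and \(M_0(G):=A(\overline G)\). The number of closed walks with pattern \(\beta\in\{0,1\}^k\) is then
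\[
 n_\beta(G):=\tr\bigl(M_{\beta_1}(G)\cdots M_{\beta_k}(G)\bigr).
\]
These numbers, taken together, carry the same information as the generalized spectrum \cite[Lemma~2.2]{WangTang}. A \emph{walk-realizable supporter of order \(\ell\)} for a hereditary class is a linear combination of the \(n_\beta\) with \(|\beta|\leq\ell\) that has a nonnegative expansion in induced-subgraph counts and vanishes exactly on the class. Wang and Tang found such supporters for threshold graphs and for chain graphs. For split graphs they conjectured the following statement, which was proved by Li \cite[Theorem~1.3]{Li}.

\begin{theorem}[Li]\label{thm:Li}
A graph that is generalized cospectral with a split graph is split. However, the split graphs have no walk-realizable supporter of any order.
\end{theorem}

Li obtains the second assertion by showing that a linear combination of the \(n_\beta\) which vanishes on all split graphs is identically zero. As he points out \cite[Remark~7.2]{Li}, this leaves nonlinear certificates open. It also gives no explicit bound on the walk length needed for graphs of a given order. The following definition captures both questions.

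\begin{definition}
Two graphs are \emph{\(\ell\)-equivalent} if they have the same order and the same value of \(n_\beta\) whenever \(1\leq|\beta|\leq\ell\). Let \(s(n,\ell)\) be the largest splittance of a graph of order \(n\) that is \(\ell\)-equivalent to a split graph, and let \(L(n)\) be the least \(\ell\geq1\) with \(s(n,\ell)=0\).
\end{definition}

Thus \(L(n)\leq\ell\) precisely when some function of the counts of length at most \(\ell\) recognizes the split graphs of order \(n\). The function is unrestricted and may depend on \(n\). Our main result determines the order of growth of \(L(n)\).

\begin{theorem}\label{thm:main}
The following hold.
\begin{enumerate}
 \item For every \(n\geq75\), we have \(\frac25n-28<L(n)\leq n\).
 \item For every graph \(F\) there is a constant \(m\) with this property: whenever \(\ell\geq2\) and \(n\geq m(\ell+4)\), there are cospectral, \(\ell\)-equivalent graphs \(G,H\) of order \(n\) such that \(G\) is split and \(F\) is an induced subgraph of \(H\).
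 \item There is a sequence \(\varepsilon_\ell\to0\) such that \(s(n,\ell)\leq\varepsilon_\ell n^2\) for all \(n\) and \(\ell\). On the other hand, if \(\ell\geq2\) and \(n\geq12(\ell+4)\), then
 \[
  s(n,\ell)\geq\frac{n^2}{200(\ell+4)^2}.
 \]
\end{enumerate}
\end{theorem}

A supporter of order \(\ell\) would give \(L(n)\leq\ell\) for all \(n\). Hence (i) contains the second assertion of Theorem~\ref{thm:Li}, and extends it to all nonlinear certificates and to all lengths \(o(n)\). By (ii), lengths \(o(n)\) also fail for every hereditary class that contains the split graphs and omits some graph. The upper bound in (iii) is a stability version of the first assertion of Theorem~\ref{thm:Li}.

Pairs of graphs that only long walks can separate are familiar: the cycle \(C_{2k}\) and the union \(2C_k\) form one. Such locally isomorphic pairs are of no use here, because the degree sequence determines the splittance \cite{HammerSimeone}. Instead, we start from a split graph and a nonsplit graph, and apply the same operation to both repeatedly: take the complement and attach a set of twins. This operation acts linearly on a vector of five polynomials. For a suitable starting pair, the difference of the two vectors stays in a direction along which the degree grows more slowly than the order. Each step then gains one more length on which the walk counts agree. For the upper bound in (iii), we carry Li's \(2\)-SAT and Perron--Frobenius argument over to graph limits.

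\section{A transfer rule for marked graphs}

Let \(\lambda\) be an indeterminate, and put
\[
 \lambda^*:=-1-\lambda,\qquad \mu:=\lambda(\lambda+1).
\]
The substitution \(\lambda\mapsto\lambda^*\) fixes \(\mu\). We write \(O(\lambda^d)\) for a rational function of degree at most \(d\). For a graph \(G\) of order \(n\) with adjacency matrix \(A\), define
\[
 \varphi_G(\lambda):=\det(\lambda I-A),\qquad
 \psi_G(\lambda):=\det(\lambda I-A+J)=(-1)^n\varphi_{\overline G}(\lambda^*).
\]
The matrix determinant lemma gives
\begin{equation}\label{eq:walk-series}
 \frac{\psi_G}{\varphi_G}=1+\one^\top(\lambda I-A)^{-1}\one
 =1+\sum_{r\geq0}\frac{\one^\top A^r\one}{\lambda^{r+1}}.
\end{equation}

\begin{lemma}\label{lem:criterion}
Graphs \(G,H\) of order \(n\) are \(\ell\)-equivalent if and only if both \(\varphi_G-\varphi_H\) and \(\psi_G-\psi_H\) are \(O(\lambda^{n-\ell-1})\).
\end{lemma}

\begin{proof}
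By Newton's identities, the condition on \(\varphi\) says that the traces \(\tr A^r\) agree for \(r\leq\ell\). The condition on \(\psi\) says the same for the complements. Both are therefore necessary.

If both hold, then \eqref{eq:walk-series} shows that the numbers \(\one^\top A^r\one\) agree for \(r<\ell\). As in \cite[Lemma~4.2]{Li}, substitute \(J-I-A\) for \(M_0\) in \(n_\beta\) and expand. For \(|\beta|\leq\ell\), each term is, up to sign, either \(\tr A^r\) with \(r\leq\ell\), or
\(\tr(A^{r_1}J\cdots A^{r_k}J)=\prod_i\one^\top A^{r_i}\one\) with every \(r_i<\ell\).
\end{proof}

Adding an isolated vertex replaces \((\varphi,\psi)\) by \((\lambda\varphi,\lambda\psi+\varphi)\). Doing so in both graphs thus preserves \(\ell\)-equivalence and cospectrality. It is clear from the definition that complementing both graphs preserves \(\ell\)-equivalence.

A \emph{triple} \(X=(A,e,u)\) consists of a symmetric operator \(A\) on a Euclidean space and two vectors of that space. With \(R:=(\lambda I-A)^{-1}\), put
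\[
 a:=1+e^\top Re,\qquad b:=e^\top Ru,\qquad c:=u^\top Ru,
\]
and define
\[
 v(X)=(\varphi,\psi,\xi,\eta,\zeta):=\det(\lambda I-A)\cdot(1,\ a,\ b,\ c,\ ac-b^2).
\]
Note that \(\psi=\det(\lambda I-A+ee^\top)\) and \(\varphi\zeta=\psi\eta-\xi^2\). For \(t\geq1\), the \emph{\(t\)-bordering} of \(X\) is the triple
\[
 X^{(t)}:=\left(
 \begin{pmatrix}A&\sqrt t\,u\\ \sqrt t\,u^\top&0\end{pmatrix},\
 \binom{e}{\sqrt t},\ \binom{0}{\sqrt t}\right).
\]
A \emph{marked graph} is a graph \(G\) together with a set \(U\subseteq V(G)\). We identify it with the triple \((A(G),\one,\one_U)\), where \(\one_U\) is the characteristic vector of \(U\). The first two entries of \(v(G)\) are then \(\varphi_G\) and \(\psi_G\). The complement of a marked graph keeps the same marked set.

\begin{lemma}\label{lem:rules}
If a triple \(X\) has \(v(X)=(\varphi,\psi,\xi,\eta,\zeta)\), then
\begin{equation}\label{eq:border}
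 v(X^{(t)})=B_tv(X):=
 \bigl(\lambda\varphi-t\eta,\ \lambda\psi+t(\varphi+2\xi-\zeta),\ t(\varphi+\xi),\ t\varphi,\ t\psi\bigr).
\end{equation}
If a marked graph \(G\) of order \(n\) has \(v(G)=(\varphi,\psi,\xi,\eta,\zeta)\), then
\begin{equation}\label{eq:complement}
 v(\overline G)(\lambda)=(-1)^n(\psi,\ \varphi,\ -\xi,\ -\zeta,\ -\eta)(\lambda^*).
\end{equation}
\end{lemma}

\begin{proof}
Let \(\Delta:=\lambda-tc\). By the Schur complement formulas, \(X^{(t)}\) has characteristic polynomial \(\varphi\Delta\) and parameters
\[
 a'=a+\frac{t(1+b)^2}{\Delta},\qquad b'=\frac{t(1+b)}{\Delta},\qquad c'=\frac t\Delta.
\]
Hence \(a'c'-b'^2=ta/\Delta\), and \eqref{eq:border} follows.

Next, \(\lambda I-A(\overline G)=-(\lambda^*I-A(G)+J)\). The Sherman--Morrison formula shows that the parameters of \(\overline G\) are
\[
 a'=\frac1a,\qquad b'=-\frac ba,\qquad c'=-\frac{ac-b^2}{a},
\]
with the right-hand sides evaluated at \(\lambda^*\). Hence \(a'c'-b'^2=-c/a\). Multiplying by \(\varphi_{\overline G}=(-1)^n(\varphi a)(\lambda^*)\) gives \eqref{eq:complement}.
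\end{proof}

For a graph \(G\) with marked set \(U\), let \(E_t(G)\) be obtained from \(\overline G\) by adding \(t\) new vertices, each with neighborhood exactly \(U\). The new vertices form the marked set of \(E_t(G)\). Vectors that are supported on them and sum to zero lie in the kernel of the adjacency matrix. On the orthogonal complement of these vectors we obtain the \(t\)-bordering of \(\overline G\). Therefore
\begin{equation}\label{eq:step}
 v(E_t(G))=\lambda^{t-1}B_tv(\overline G).
\end{equation}

The construction rests on the two vectors
\[
 w_{t,t'}:=\Bigl(0,\ -\frac{2t}{\lambda},\ 1,\ \frac{2t'}{\lambda+1},\ 0\Bigr),\qquad
 z_{t,t'}:=\Bigl(-\frac{2t'}{\lambda+1},\ 0,\ 1,\ 0,\ -\frac{2t}{\lambda}\Bigr).
\]
Substitution in \eqref{eq:border} gives
\begin{equation}\label{eq:wz}
 B_tw_{t,t'}=t\,z_{t,t'}.
\end{equation}

\begin{lemma}\label{lem:transfer}
Let \(G,H\) be marked graphs of order \(n\), let \(t,t'\) be positive integers, and let \(f,g\) be nonzero rational functions of \(\mu\). If \(v(G)/f-v(H)/g=\gamma(\lambda)z_{t,t'}\) for a scalar function \(\gamma\), then
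\[
 \frac{v(E_{t'}(G))}{f}-\frac{v(E_{t'}(H))}{g}
 =(-1)^{n+1}t'\lambda^{t'-1}\gamma(\lambda^*)\,z_{t',t}.
\]
\end{lemma}

\begin{proof}
Since \(f\) and \(g\) are fixed by \(\lambda\mapsto\lambda^*\), formula \eqref{eq:complement} gives
\[
 \frac{v(\overline G)}f-\frac{v(\overline H)}g
 =(-1)^n\gamma(\lambda^*)\Bigl(0,\ \frac{2t'}\lambda,\ -1,\ -\frac{2t}{\lambda+1},\ 0\Bigr)
 =(-1)^{n+1}\gamma(\lambda^*)\,w_{t',t}.
\]
Now apply \eqref{eq:step} and \eqref{eq:wz}.
\end{proof}

In Lemma~\ref{lem:transfer}, the order increases by \(t'\) while the degree of the scalar factor increases only by \(t'-1\).

\section{A two-parameter family of pairs}

Fix positive integers \(p,q\). We need two ingredients. The first is a \(2q\times2p\) matrix \(M\) with entries \(\pm1\) and zero column sums, for which we put
\[
 f_M:=\det(I-\mu^{-1}MM^\top)^3.
\]
The second is a \(6p\)-regular graph \(Y\) of order \(6p+4q+1\) such that
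\begin{equation}\label{eq:core}
 \varphi_Y=(\lambda-6p)\,\lambda^{4q}(\lambda+1)^{6p}f_Y,
 \qquad\text{where \(f_Y\) is a rational function of \(\mu\).}
\end{equation}
Examples are given in Sections~\ref{sec:linear} and~\ref{sec:cospectral}.

Let \(\Gamma\) be the matrix with rows \((1,1,-1,-1)\), \((1,-1,1,-1)\), \((1,-1,-1,1)\), and let \(\Sigma:=\Gamma\otimes M\), a matrix of size \(6q\times8p\). To form the marked graph \(G_0\), take a clique \(K\) indexed by the columns of \(\Sigma\) and an independent set indexed by its rows. Join a row to a column when the corresponding entry is \(+1\), and add one vertex \(o\) with neighborhood \(K\). The first \(2q\) rows form the marked set \(U\). The set of the other \(4q\) rows is denoted by \(Z\).

To form \(H_0\), join \(Y\) completely to a clique \(K'\) of size \(2p\). Then add a marked set \(U'\) of \(2q\) vertices, each with neighborhood \(K'\). Both \(G_0\) and \(H_0\) have order \(8p+6q+1\).

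\begin{lemma}\label{lem:seed}
We have
\[
 \frac{v(G_0)}{f_M}-\frac{v(H_0)}{f_Y}=4pq\,\lambda^{6q-1}(\lambda+1)^{8p}\,z_{2q,3p}.
\]
\end{lemma}

\begin{proof}
Every row of \(\Sigma\) sums to zero, and every column sums to zero both on \(U\) and on \(Z\). Thus each vertex of \(U\cup Z\) has \(4p\) neighbors in \(K\), and each vertex of \(K\) has \(q\) neighbors in \(U\) and \(2q\) in \(Z\). In particular, the partition \(\{o\},Z,K,U\) of \(G_0\) is equitable. So is the partition \(V(Y),K',U'\) of \(H_0\).

Consider first the vectors that sum to zero on every cell. In \(G_0\), the adjacency operator acts on them as
\[
 \begin{pmatrix}-I&\frac12\Sigma^\top\\ \frac12\Sigma&0\end{pmatrix},
\]
with blocks of dimensions \(8p-1\) and \(6q-2\). Since \(\frac14\Sigma\Sigma^\top=I_3\otimes MM^\top\), its characteristic polynomial there is \(\lambda^{6q-2}(\lambda+1)^{8p-1}f_M\). In \(H_0\), the three cells contribute \(\varphi_Y/(\lambda-6p)\), \((\lambda+1)^{2p-1}\) and \(\lambda^{2q-1}\). By \eqref{eq:core}, their product is \(\lambda^{6q-1}(\lambda+1)^{8p-1}f_Y\).

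Now let \(X\) be the triple formed by the adjacency operator of \(G_0-U\) on the cell-constant vectors, with \(e=\one\) and \(u=\frac12\one_K\). Define \(X'\) in the same way from \(H_0-U'\), with \(u=\one_{K'}\). In each graph, the adjacency operator maps the normalized characteristic vector of the marked set to \(\sqrt{2q}\,u\). The cell-constant parts of \(G_0\) and \(H_0\) are therefore the \(2q\)-borderings of \(X\) and \(X'\), and
\begin{equation}\label{eq:seed-reduction}
 \frac{v(G_0)}{f_M}-\frac{v(H_0)}{f_Y}
 =\lambda^{6q-1}(\lambda+1)^{8p-1}B_{2q}\bigl(\lambda^{-1}v(X)-v(X')\bigr).
\end{equation}

The quotient matrices on the cells \((\{o\},Z,K)\) and \((V(Y),K')\) are
\[
 \begin{pmatrix}0&0&8p\\0&0&4p\\1&2q&8p-1\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}6p&2p\\6p+4q+1&2p-1\end{pmatrix}.
\]
Put \(y:=\lambda+1\) and \(\Pi:=\mu-8p(y+q)\). The two characteristic polynomials are \(\lambda\Pi\) and \(\Pi\). The values of \(Ru\) on the cells are \(\Pi^{-1}(4p,2p,\lambda/2)\) for \(X\) and \(\Pi^{-1}(2p,\lambda-6p)\) for \(X'\); they determine \(\xi\) and \(\eta\). The entries \(\psi\) are
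\[
 \det\begin{pmatrix}y&4q&0\\1&\lambda+4q&4p\\0&2q&y\end{pmatrix}
 \qquad\text{and}\qquad
 \det\begin{pmatrix}y+4q&0\\0&y\end{pmatrix}.
\]
Using \(\zeta=(\psi\eta-\xi^2)/\varphi\), we obtain
\begin{align*}
 \lambda^{-1}v(X)&=\bigl(\Pi,\ y(y+4q)-8pqy/\lambda,\ 4p(y+2q),\ 2p\lambda,\ 2p(y+4q)\bigr),\\
 v(X')&=\bigl(\Pi,\ y(y+4q),\ 2p(y+4q),\ 2p(\lambda-6p),\ 2p(y+4q)\bigr).
\end{align*}
The difference is \((0,-8pqy/\lambda,2py,12p^2,0)=2py\,w_{2q,3p}\). The lemma follows from \eqref{eq:seed-reduction} and \eqref{eq:wz}.
\end{proof}

\begin{proposition}\label{prop:pairs}
For every \(k\geq0\), there are graphs \(G_k,H_k\) of order
\[
 \nu_k:=8p+6q+1+3p\lceil k/2\rceil+2q\lfloor k/2\rfloor
\]
such that
\begin{equation}\label{eq:pairs}
 \frac{\varphi_{G_k}}{f_M}-\frac{\varphi_{H_k}}{f_Y}=O(\lambda^{\nu_k-k-3}),
 \qquad
 \frac{\psi_{G_k}}{f_M}=\frac{\psi_{H_k}}{f_Y}.
\end{equation}
The graph \(G_k\) is split, whereas \(H_k\) has \(Y\) or \(\overline Y\) as an induced subgraph and \(s(H_k)\geq12pq\).
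\end{proposition}

\begin{proof}
Apply the first \(k\) of the operations \(E_{3p},E_{2q},E_{3p},E_{2q},\ldots\) to \(G_0\) and to \(H_0\). The scalar factor in Lemma~\ref{lem:seed} has degree \(\nu_0-2\). By Lemma~\ref{lem:transfer} and induction, \(v(G_k)/f_M-v(H_k)/f_Y\) equals \(z_{2q,3p}\) or \(z_{3p,2q}\) times a polynomial of degree \(\nu_k-k-2\). The first two entries give \eqref{eq:pairs}.

The graph \(G_0\) is split, with its marked set in the independent part. Complementation moves the marked set into the clique part, so the new vertices can join the independent part. Hence every \(G_k\) has the same property.

Clearly \(H_k\) has \(Y\) or \(\overline Y\) as an induced subgraph. Splittance is invariant under complementation and does not increase on passing to an induced subgraph, so it remains to bound \(s(Y)\). Take a set of \(x\) vertices in a \(d\)-regular graph of order \(N\). The number of nonedges inside it plus the number of edges inside its complement is
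\[
 \binom x2+\frac{d(N-2x)}2=\frac{(x-d)(x-d-1)}2+\frac{d(N-1-d)}2\geq\frac{d(N-1-d)}2.
\]
For \(Y\), the last expression equals \(12pq\).
\end{proof}

\section{Walks of linear length are necessary}\label{sec:linear}

To apply Lemma~\ref{lem:criterion}, we must remove the discrepancy between \(f_M\) and \(f_Y\). We use Tyshkevich's composition \cite{Tyshkevich}. Let \(P\) be a \(d\)-regular bipartite graph with parts of size \(r\) and biadjacency matrix \(N\). Form \(P\circ G\) from the disjoint union of \(P\) and \(G\) by turning the first part of \(P\) into a clique and joining it completely to \(G\). Then \(P\circ G\) is split if and only if \(G\) is split. Write
\[
 [\theta]:=1-\frac\theta\mu,\qquad g_P:=\prod_\theta[\theta],
\]
where the product runs over the \(r-1\) eigenvalues of \(NN^\top\) on \(\one^\perp\).

\begin{lemma}\label{lem:padding}
For every graph \(G\),
\[
 \binom{\varphi_{P\circ G}}{\psi_{P\circ G}}
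 =g_P\,\mu^{r-1}
 \begin{pmatrix}\mu-d^2&-r\lambda\\ r(\lambda+1)&\mu-(r-d)^2\end{pmatrix}
 \binom{\varphi_G}{\psi_G}.
\]
\end{lemma}

\begin{proof}
The vectors that are supported on \(P\) and sum to zero on each part contribute the factor \(\prod_\theta(\mu-\theta)=g_P\mu^{r-1}\) to \(\varphi_{P\circ G}\). By a Schur complement and \eqref{eq:walk-series}, their orthogonal complement contributes
\[
 \lambda\varphi_G\left(\lambda-(r-1)-\frac{d^2}\lambda-r\Bigl(\frac{\psi_G}{\varphi_G}-1\Bigr)\right)
 =(\mu-d^2)\varphi_G-r\lambda\psi_G.
\]
This is the first row. The complement of \(P\circ G\) is \(P'\circ\overline G\), where \(P'\) has biadjacency matrix \(J-N^\top\). The graph \(P'\) is \((r-d)\)-regular and \(g_{P'}=g_P\). Applying the first row to \(P'\circ\overline G\) at \(\lambda^*\) gives the second row.
\end{proof}

\begin{theorem}\label{thm:linear}
For every \(k\geq0\), there are a split graph and a nonsplit graph of order \(75+\lceil5k/2\rceil\) that are \((k+2)\)-equivalent.
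\end{theorem}

\begin{proof}
Take \(p=q=1\) and \(M=\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)\), so that \(f_M=[4]^3\). Let \(\overline Y\) consist of disjoint copies of \(K_4\) and \(K_{4,3}\), together with a perfect matching between \(K_4\) and the larger part of \(K_{4,3}\). This graph is \(4\)-regular of order \(11\). Its three natural cells have the quotient matrix
\[
 \begin{pmatrix}3&1&0\\1&0&3\\0&4&0\end{pmatrix},
\]
with characteristic polynomial \((\lambda-4)(\mu-9)\). The vectors that sum to zero on each cell contribute \(\lambda^2(\mu-1)^3\). Passing to the complement, we get
\[
 \varphi_Y=(\lambda-6)(\lambda+1)^2(\mu-9)(\mu-1)^3.
\]
Hence \eqref{eq:core} holds with \(f_Y=[9][1]^3\). Proposition~\ref{prop:pairs} supplies \(G_k\) and \(H_k\) of order \(15+\lceil5k/2\rceil\).

Let \(Q_3\) be the cube graph. The disjoint unions \(4K_{3,3}\) and \(3Q_3\) both have \((r,d)=(12,3)\), while \(6C_6\) and \(9C_4\) both have \((r,d)=(18,2)\). Moreover,
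\[
 g_{4K_{3,3}}=[9]^3,\qquad g_{3Q_3}=[9]^2[1]^9,\qquad
 g_{6C_6}=[4]^5[1]^{12},\qquad g_{9C_4}=[4]^8.
\]
Consequently,
\begin{equation}\label{eq:balance}
 f_M\,g_{4K_{3,3}}\,g_{6C_6}=[9]^3[4]^8[1]^{12}=f_Y\,g_{3Q_3}\,g_{9C_4}.
\end{equation}
Put
\[
 G:=6C_6\circ(4K_{3,3}\circ G_k),\qquad H:=9C_4\circ(3Q_3\circ H_k).
\]
These graphs have order \(n=\nu_k+60\), and \(G\) is split while \(H\) is not. Apart from the factor \(g_P\), the map in Lemma~\ref{lem:padding} depends only on \((r,d)\) and has entries of degree at most \(2r\). It follows from \eqref{eq:pairs} that \(\varphi_G-\varphi_H\) and \(\psi_G-\psi_H\), divided by the common value in \eqref{eq:balance}, are \(O(\lambda^{n-k-3})\). That value has degree zero, so Lemma~\ref{lem:criterion} applies with \(\ell=k+2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
By Lemma~\ref{lem:criterion}, \(n\)-equivalent graphs of order \(n\) are generalized cospectral. Theorem~\ref{thm:Li} therefore gives \(L(n)\leq n\) for every \(n\). For \(n\geq75\), put \(k:=\lfloor2n/5\rfloor-30\). Then \(k\geq0\) and \(75+\lceil5k/2\rceil\leq n\). Adding isolated vertices to the graphs of Theorem~\ref{thm:linear} shows that \(L(n)\geq k+3>\frac25n-28\).
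\end{proof}

\section{Cospectral pairs with a prescribed induced subgraph}\label{sec:cospectral}

When \(f_M=f_Y\), no composition is needed, and the exact equality in \eqref{eq:pairs} survives. We arrange this with two classical product constructions for Hadamard and conference matrices; see \cite{Williamson,Turyn}. The short verifications are included.

\begin{lemma}\label{lem:hadamard}
Let \(h=4^i\) with \(i\geq1\), and put \(m:=h(h-1)\), \(p:=m/3\) and \(q:=m/2\). There are ingredients \(M\) and \(Y\) with \(f_M=f_Y=[m]^{2m}\). The graph \(Y\) is \(2m\)-regular of order \(4m+1\), and its other eigenvalues are \((-1\pm\sqrt{4m+1})/2\).
\end{lemma}

\begin{proof}
Note that \(12\) divides \(m\). Starting from \(D=(1)\), the doubling
\(D\mapsto\left(\begin{smallmatrix}D&D\\-D^\top&D^\top\end{smallmatrix}\right)\)
produces, in each order \(r+1\) that is a power of two, a Hadamard matrix \(I+\Lambda_{r+1}\) with \(\Lambda_{r+1}\) skew-symmetric. Thus \(\Lambda_{r+1}\Lambda_{r+1}^\top=rI\). Conjugate by a diagonal sign matrix so that the first row of \(\Lambda_{r+1}\) is \((0,1,\ldots,1)\), and delete the first row and column. This leaves a skew-symmetric matrix \(S_r\) with
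\[
 S_r\one=0,\qquad S_rS_r^\top=rI-J.
\]

The matrix \(\Lambda_h\otimes(S_{h-1}+I)+I_h\otimes J_{h-1}\) has entries \(\pm1\). Its product with its transpose is
\[
 (h-1)I\otimes(hI-J)+(\Lambda_h+\Lambda_h^\top)\otimes J+(h-1)I\otimes J=mI.
\]
Change the signs of rows so that its first column is \(\one\), and let \(M\) consist of \(2m/3\) of the other columns. Then \(M\) has zero column sums and \(M^\top M=mI\). Hence \(f_M=[m]^{2m}\).

Now let \(r:=2h-1\), so that \(r^2=4m+1\), and put
\[
 V:=S_r\otimes S_r+I_r\otimes J_r-J_r\otimes I_r.
\]
This matrix is symmetric, with zero diagonal and entries \(\pm1\) elsewhere. It satisfies \(V\one=0\) and \(V^2=r^2I-J\). As its trace is zero, each of \(\pm r\) is an eigenvalue of multiplicity \(2m\). The graph \(Y\) with adjacency matrix \((V+J-I)/2\) is therefore \(2m\)-regular, with \(\varphi_Y=(\lambda-2m)(\mu-m)^{2m}\). This is \eqref{eq:core} with \(f_Y=[m]^{2m}\).
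\end{proof}

\begin{theorem}\label{thm:cospectral}
Let \(m\) and \(Y\) be as in Lemma~\ref{lem:hadamard}, let \(\ell\geq2\), and let \(n\geq m(\ell+4)\). There are cospectral, \(\ell\)-equivalent graphs \(G,H\) of order \(n\) such that \(G\) is split, \(H\) has \(Y\) or \(\overline Y\) as an induced subgraph, and \(s(H)\geq2m^2\).
\end{theorem}

\begin{proof}
Use Proposition~\ref{prop:pairs} with \(k=\ell-2\). Here \(12pq=2m^2\) and
\[
 \nu_k=\frac{17m}3+1+km\leq m(\ell+4).
\]
Since \(f_M=f_Y\), the graphs \(G_k,H_k\) are \(\ell\)-equivalent by Lemma~\ref{lem:criterion}. They also satisfy \(\psi_{G_k}=\psi_{H_k}\), so their complements are cospectral. Add \(n-\nu_k\) isolated vertices to each complement.
\end{proof}

By a theorem of Chung, Graham and Wilson \cite{CGW}, regular graphs of order \(N\to\infty\) with degree \((\frac12+o(1))N\) and all other eigenvalues \(o(N)\) eventually contain any fixed graph as an induced subgraph. So if \(m\) is large enough in terms of \(F\), both \(Y\) and \(\overline Y\) contain an induced copy of \(F\). This proves Theorem~\ref{thm:main}(ii).

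The admissible values of \(m\) are \(12,240,4032,\ldots\), and consecutive ones have ratio at most \(20\). If \(n\geq12(\ell+4)\), we can therefore choose \(m\) with
\[
 \frac n{20(\ell+4)}\leq m\leq\frac n{\ell+4}.
\]
Theorem~\ref{thm:cospectral} then gives the lower bound in Theorem~\ref{thm:main}(iii).

\section{Short walks force a graph to be nearly split}

For a graph \(G\), Li considers the matrix
\[
 T_G:=\begin{pmatrix}0&A(\overline G)\\A(G)&0\end{pmatrix}
\]
and proves that its characteristic polynomial is a square exactly when \(G\) is split \cite[Theorem~2.1]{Li}. We adapt his argument to \emph{graphons}, that is, to symmetric measurable functions \(W:[0,1]^2\to[0,1]\). Define
\[
 s(W):=\frac12\inf_K\left(\int_{K\times K}(1-W)+\int_{K^c\times K^c}W\right),
\]
where \(K\) ranges over the measurable subsets of \([0,1]\). Give \(\Omega:=[0,1]\times\{0,1\}\) Lebesgue measure on each of its two intervals, and define a kernel \(\kappa\) on \(\Omega\) by
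\[
 \kappa\bigl((x,1),(y,0)\bigr):=1-W(x,y),\qquad
 \kappa\bigl((x,0),(y,1)\bigr):=W(x,y),
\]
and \(\kappa:=0\) elsewhere. For measurable \(S\subseteq\Omega\) and \(r\geq3\), put
\[
 t_r(S):=\int_{S^r}\kappa(\omega_1,\omega_2)\kappa(\omega_2,\omega_3)\cdots\kappa(\omega_r,\omega_1).
\]

We need two standard facts about the integral operator \(\mathcal K_S\) on \(L^2(S)\) with kernel \(\kappa\). First, it is Hilbert--Schmidt. Its eigenvalues, listed with algebraic multiplicity, are thus square-summable, and their \(r\)-th powers sum to \(t_r(S)\) by Lidskii's theorem \cite[Chapter~3]{Simon}. The second fact is Jentzsch's theorem \cite[Theorems~V.5.2 and~V.6.6]{Schaefer}. Suppose that \(S\) has positive measure and that \(\int_{D\times(S\setminus D)}\kappa>0\) whenever \(D\subseteq S\) and \(S\setminus D\) both have positive measure. Then the spectral radius of \(\mathcal K_S\) is positive and is an algebraically simple eigenvalue.

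\begin{lemma}\label{lem:graphon}
Suppose that there is a square-summable complex sequence \((z_i)\) with \(t_r(\Omega)=2\sum_iz_i^r\) for all \(r\geq3\). Then \(s(W)=0\).
\end{lemma}

\begin{proof}
Let \(\tau\) be the involution of \(\Omega\) that changes the second coordinate. Then
\begin{equation}\label{eq:symmetry}
 \kappa(\tau\omega',\tau\omega)=\kappa(\omega,\omega').
\end{equation}
Call a measurable set \(S\) \emph{closed} if \(\kappa=0\) almost everywhere on \(S\times(\Omega\setminus S)\). Countable unions and intersections of closed sets are closed. By \eqref{eq:symmetry}, if \(S\) is closed then so is \(\Omega\setminus\tau S\).

The family of closed sets \(S\) with \(S\cap\tau S=\emptyset\) is stable under increasing countable unions. Since \(\Omega\) has finite measure, this family has a member \(S\) that is maximal up to null sets. Put \(C:=\Omega\setminus(S\cup\tau S)\). If \(C\) is null, let \(K:=\{x:(x,1)\in S\}\). Closedness of \(S\) gives \(W=1\) almost everywhere on \(K\times K\) and \(W=0\) almost everywhere on \(K^c\times K^c\). Hence \(s(W)=0\).

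Assume then that \(C\) has positive measure. We check the hypothesis of Jentzsch's theorem. Let \(D\subseteq C\) be such that \(\kappa=0\) almost everywhere on \(D\times(C\setminus D)\). Since \(S\) and \(S\cup C=\Omega\setminus\tau S\) are closed, so is \(S\cup D\). Therefore
\[
 (S\cup D)\setminus\tau(S\cup D)=S\cup(D\setminus\tau D)
\]
is closed and disjoint from its image under \(\tau\). By maximality, \(D\setminus\tau D\) is null. Up to null sets, we thus have \(D=D_1\times\{0,1\}\) and \(C\setminus D=D_2\times\{0,1\}\). Both \(W\) and \(1-W\) vanish almost everywhere on \(D_1\times D_2\), so \(D\) or \(C\setminus D\) is null. Consequently \(\mathcal K_C\) has an algebraically simple eigenvalue \(\rho>0\).

Because \(S\) and \(S\cup C\) are closed, almost every tuple that contributes to \(t_r(\Omega)\) lies within one of \(S\), \(C\) and \(\tau S\). Also \(t_r(\tau S)=t_r(S)\) by \eqref{eq:symmetry}. If \((x_i)\) and \((y_i)\) are the eigenvalues of \(\mathcal K_C\) and \(\mathcal K_S\), it follows that
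\(\sum_ix_i^r+2\sum_iy_i^r=2\sum_iz_i^r\) for all \(r\geq3\). Comparing Taylor coefficients at \(\sigma=0\), we obtain the identity of meromorphic functions
\[
 \sum_i\frac{x_i^3}{1-x_i\sigma}+2\sum_i\frac{y_i^3}{1-y_i\sigma}
 =2\sum_i\frac{z_i^3}{1-z_i\sigma}.
\]
The residues at \(\sigma=1/\rho\) show that \(\rho\) occurs an even number of times among the \(x_i\). This contradicts its simplicity.
\end{proof}

\begin{theorem}\label{thm:stability}
For every \(\varepsilon>0\), there is an \(\ell\) such that \(s(n,\ell)\leq\varepsilon n^2\) for all \(n\).
\end{theorem}

\begin{proof}
Otherwise, for each \(j\) there are \(j\)-equivalent graphs \(G_j,H_j\) of some order \(N_j\), with \(G_j\) split and \(s(H_j)>\varepsilon N_j^2\). Since \(L(n)\leq n\), we have \(N_j>j\). By compactness of the space of graphons \cite[Theorem~9.23]{Lovasz}, we may pass to a subsequence along which the step graphons \(W_j\) of \(H_j\) converge to a graphon \(W\) in cut distance.

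Given \(K\subseteq[0,1]\), choose a random subset of \(V(H_j)\) by including each vertex independently, with probability equal to the proportion of its interval that lies in \(K\). Taking expectations shows that \(s(H_j)\leq N_j^2s(W_j)\). The functional \(s\) is Lipschitz in cut distance, so \(s(W)\geq\varepsilon\).

Fix \(r\geq3\). As a function of the graphon, \(t_r(\Omega)\) is a linear combination of homomorphism densities of subgraphs of \(C_r\). It is therefore continuous in cut distance \cite[Lemma~10.23]{Lovasz}. Its value at \(W_j\) is \(N_j^{-r}\tr T_{H_j}^r+O_r(1/N_j)\), where the error comes from the diagonal blocks of \(1-W_j\). Furthermore, \(\tr T_{H_j}^r\) is zero for odd \(r\), and for even \(r\) it is twice the count \(n_\beta(H_j)\) of an alternating word of length \(r\). It thus equals \(\tr T_{G_j}^r\) once \(j\geq r\). For the limit \(W\), we conclude that
\begin{equation}\label{eq:limit}
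 t_r(\Omega)=\lim_{j\to\infty}\tr\bigl(N_j^{-1}T_{G_j}\bigr)^r.
\end{equation}

By Li's square criterion, the spectrum of \(N_j^{-1}T_{G_j}\) consists of two copies of a list \(z_{j,1},z_{j,2},\ldots\). Order this list by nonincreasing modulus and extend it by zeros. The matrix has Frobenius norm at most \(1\), so Schur's inequality gives \(\sum_i|z_{j,i}|^2\leq1\), and hence \(|z_{j,i}|\leq i^{-1/2}\). Along a further subsequence, \(z_{j,i}\to z_i\) for every \(i\), and \((z_i)\) is square-summable. Dominated convergence in \eqref{eq:limit} gives \(t_r(\Omega)=2\sum_iz_i^r\) for all \(r\geq3\). By Lemma~\ref{lem:graphon}, \(s(W)=0\), a contradiction.
\end{proof}

Since \(s(n,\ell)\) is nonincreasing in \(\ell\), Theorem~\ref{thm:stability} gives the upper bound in Theorem~\ref{thm:main}(iii). The proof of Theorem~\ref{thm:main} is now complete.

\begin{remark}
Theorem~\ref{thm:main}(i) gives the order of \(L(n)\) but not its leading constant. We do not know whether \(L(n)/n\) converges; all its limit points lie in \([2/5,1]\). Likewise, the compactness argument gives no rate for \(\varepsilon_\ell\), although the lower bound in (iii) shows that it cannot be \(o(\ell^{-2})\).
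\end{remark}

\end{document}
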